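# A short proof of the Kifer–Varadhan nonconventional invariance principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the functional central limit theorem of Kifer and Varadhan for sums $\sum_n F(X(q_1(n)),\dots,X(q_\ell(n)))$, under slightly weaker hypotheses than theirs. One estimate in $L^b$, $b>2$, gives tightness. One computation of conditional moments, followed by Lévy's characterization of Brownian motion, gives the Gaussian limit, its covariances and the independence of the different time scales. No central limit theorem is quoted.

## 1. Introduction

### 1.1 The theorem

We use the setting of [KV]. Let $X(n)$, $n\ge0$, be random vectors in $\mathbb R^\wp$ with common law $\mu$, such that the law $\mu_{n-n'}$ of $(X(n),X(n'))$ depends only on $n-n'$. No further stationarity is assumed. Let $\mathcal F_{s,t}$, $-\infty\le s\le t\le\infty$, be σ-algebras that increase with the interval $[s,t]$. For fixed $1\le p,q<\infty$ put

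$$\varpi(\mathcal G,\mathcal H)=\sup\{\|E[g|\mathcal G]-Eg\|_p:\ g\text{ is }\mathcal H\text{-measurable},\ \|g\|_q\le1\},$$

$$\varpi(r)=\sup_{t\ge0}\varpi(\mathcal F_{-\infty,t},\mathcal F_{t+r,\infty}),\qquad X^r(n)=E[X(n)|\mathcal F_{n-r,n+r}],\qquad \beta(r)=\sup_n\|X(n)-X^r(n)\|_q .$$

Write $w(x)=1+|x|$. Let $F:(\mathbb R^\wp)^\ell\to\mathbb R$ satisfy $\int F\,d\mu^{\otimes\ell}=0$ and, for some $\iota>0$ and $\kappa\in(0,1]$,

$$|F(x)|\le Cw(x)^\iota,\qquad |F(x)-F(y)|\le C\,(w(x)+w(y))^\iota\,|x-y|^\kappa. \tag{1}$$

Let $q_1<\dots<q_\ell$ be positive increasing functions, integer-valued on the integers, and put $q_0=0$. Assume that $q_i(n)=in$ for $i\le k$, and that for $i>k$ and every $\gamma>0$,

$$q_i(n+1)-q_i(n)\to\infty,\qquad \liminf_{n\to\infty}\,\bigl(q_i(\gamma n)-q_{i-1}(n)\bigr)>0. \tag{2}$$

**Hypothesis (H).** We have $d:=(\ell-1)\wp<\kappa p$, and there are $m>0$ and $\delta\in(0,\kappa]$ such that

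$$\sum_{r\ge0}\bigl(\varpi(r)+\beta(r)^\delta\bigr)<\infty,\qquad E|X(0)|^{\max(m,q\iota)}<\infty,\qquad \frac1b:=\max\Bigl(\frac1p+\frac{\iota+1}m,\ \frac\iota m+\frac\delta q\Bigr)<\frac12 .$$

Assumption 2.1 of [KV] requires the same summability, finite moments of orders $m$ and $2q\iota$, and

$$\delta<\kappa-\frac dp,\qquad \frac1p+\frac{\iota+2}m+\frac\delta q\le\frac12 .$$

It therefore implies (H).

Write $F=F_1+\dots+F_\ell$, where

$$F_i(x_1,\dots,x_i)=\int F\,d\mu(x_{i+1})\cdots d\mu(x_\ell)-\int F\,d\mu(x_i)\cdots d\mu(x_\ell).$$

Each $F_i$ satisfies (1), and $\int F_i\,d\mu(x_i)\equiv0$. Put $Y_{i,n}=F_i(X(q_1(n)),\dots,X(q_i(n)))$ for $n\ge1$, and

$$\xi_{i,N}(t)=\frac1{\sqrt N}\sum_{n\le Nt/i}Y_{i,n}\quad(i\le k),\qquad \xi_{i,N}(t)=\frac1{\sqrt N}\sum_{n\le Nt}Y_{i,n}\quad(i>k).$$

Then

$$\xi_N(t):=\frac1{\sqrt N}\sum_{n\le Nt}F\bigl(X(q_1(n)),\dots,X(q_\ell(n))\bigr)=\sum_{i\le k}\xi_{i,N}(it)+\sum_{i>k}\xi_{i,N}(t). \tag{3}$$

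For $i,j\le k$ let $g=\gcd(i,j)$, $i=gi'$ and $j=gj'$. For $u\in\mathbb Z$ let $a_{ij}(u)$ be the integral of $F_i(x_1,\dots,x_i)F_j(y_1,\dots,y_j)$ against the following product measure: the pair $(x_{ci'},y_{cj'})$ has law $\mu_{cu}$ for $c=1,\dots,g$, and each remaining coordinate has law $\mu$. This is $a_{i,j}(u,2u,\dots,gu)$ in [KV, Proposition 4.1]. Define

$$D_{ij}=\frac g{ij}\sum_{u\in\mathbb Z}a_{ij}(u)\quad(i,j\le k),\qquad D_{ii}=\int F_i^2\,d\mu^{\otimes i}\quad(i>k),$$

and $D_{ij}=0$ in all other cases.

**Theorem.** *Assume (H). The series defining $D$ converge absolutely. For every $T$, the process $(\xi_{i,N})_{i\le\ell}$ converges in distribution in $D([0,T];\mathbb R^\ell)$ to a centered Gaussian process $(\eta_i)_{i\le\ell}$ with stationary independent increments and*

$$E\,\eta_i(s)\eta_j(t)=\min(s,t)\,D_{ij}=\lim_{N\to\infty}E\,\xi_{i,N}(s)\xi_{j,N}(t).$$

*The processes $(\eta_1,\dots,\eta_k),\eta_{k+1},\dots,\eta_\ell$ are independent, and $\xi_N$ converges in distribution to the Gaussian process*

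$$\xi(t)=\sum_{i\le k}\eta_i(it)+\sum_{i>k}\eta_i(t).$$

*If $k\ge2$, then $\xi$ need not have independent increments.*

This contains the main theorem of [KV], their Theorem 2.3, together with its covariance formulas. Their continuous-time theorem is a separate result and is not treated here.

### 1.2 Earlier proofs

Kifer [K1] proved a central limit theorem for $k=2$ under more restrictive conditions, using blocks and characteristic functions. Kifer and Varadhan [KV] proved the general theorem by martingale approximation. Hafouta and Kifer [HK1] adapted that proof to general polynomial times, relying on the estimates of [KV].

A different approach uses Stein's method; see [H1], [HK2, Chapter 1] and [H2]. It gives rates of convergence and covers polynomial arrays, but it works with φ-mixing, which (H) does not require. For example, the functional theorem in [H2] assumes $\phi(n)+\beta(n)^\kappa=O(n^{-\theta})$ with an exponent $\theta>4$, and more than four moments of the summands. To my knowledge, the argument of [KV] is the only earlier proof of the theorem at full strength.

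### 1.3 What is new

The contribution is the proof; the weaker hypothesis is a by-product. The sixteen lemmas, propositions, theorems and corollaries in Sections 3–5 of [KV] are replaced by three short lemmas and a direct argument. There are three simplifications.

1. **We work in $L^b$ with $b>2$.** The original assumption leaves room for this. One application of Burkholder's inequality then gives tightness and uniform integrability. This replaces the limit theorem for each localized process and the maximal inequalities that remove the localization [KV, Propositions 5.8 and 5.9].

2. **We identify the limit by Lévy's characterization.** We put the entire paths of the slower components into the initial σ-algebra. Gaussianity, covariances and independence then come from one computation. This replaces the martingale invariance principle and its block, conditional and vector extensions [KV, 5.1–5.7]. No covariance between different time scales has to be estimated.

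3. **We decouple by rounding the random argument to dyadic lattices.** Only countably many conditional expectations occur, so no continuous version of a random field is needed. This replaces the Garsia–Rodemich–Rumsey argument and its four-part corollary [KV, Theorem 3.4 and Corollary 3.6].

Several ideas are kept from [KV]: the decomposition of $F$, the ordering of summands by their last time $q_i(n)$, the pairing of times that produces $D_{ij}$, the separation of time scales, and the use of a Kolmogorov-type argument when $\kappa p>d$. The decomposition into martingale differences goes back to Gordin [G] and McLeish [M]. Identifying a limit from two conditional moments is also classical; see [B, §19] and [M]. Kifer [K2] used mixingales for the nonconventional strong law.

### 1.4 Tools

Besides the Stone–Weierstrass theorem and basic facts on weak convergence, we quote three textbook results.

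* **Burkholder's inequality** ([HH, Theorem 2.10], combined with Minkowski's inequality). For martingale differences $d_n$ and $b\ge2$, we have $\|\sum d_n\|_b^2\le C_b\sum\|d_n\|_b^2$.

* **Kolmogorov's criterion** [B, Theorem 12.3]. Continuous processes with $x_N(0)=0$ and $\|x_N(t)-x_N(s)\|_b\le C|t-s|^{1/2}$, where $b>2$, are tight in $C[0,T]$.

* **Lévy's characterization** ([KS, Theorem 3.3.16], applied to linear combinations of coordinates). Let $M$ be a continuous, square integrable vector process adapted to $(\mathcal A_t)$, with $M(0)=0$. Suppose that for all $s<t$, conditionally on $\mathcal A_s$, the increment $M(t)-M(s)$ has mean $0$ and covariance $(t-s)D$, where $D$ is a constant matrix. Then this increment is Gaussian and independent of $\mathcal A_s$.

Throughout, $E_t=E[\,\cdot\,|\mathcal F_{-\infty,t}]$. Constants $C$ do not depend on $N$ or on the running indices.

## 2. The summands form a mixingale

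Fix $i$ and write $F_i=f(x,y)$, with $x\in\mathbb R^e$, $e=(i-1)\wp\le d$, and $y\in\mathbb R^\wp$. For $i=1$ the space $\mathbb R^e$ is a single point.

**Lemma 1.** *Let $U$ be $\mathcal G$-measurable, let $V$ be $\mathcal H$-measurable, and put $\bar f(x)=Ef(x,V)$. Then*

$$\|E[f(U,V)|\mathcal G]-\bar f(U)\|_b\le C\,\varpi(\mathcal G,\mathcal H),$$

*where $C$ depends on $U$ and $V$ only through bounds for $\|U\|_m$ and $\|w(V)^\iota\|_q$.*

*Proof.* Write $\varpi=\varpi(\mathcal G,\mathcal H)$. Let $\pi_j$ round each coordinate down to the lattice $\Lambda_j=2^{-j}\mathbb Z^e$. Put $f_0=f$ and $f_j(x,y)=f(x,y)-f(\pi_{j-1}x,y)$ for $j\ge1$. For $x\in\Lambda_j$ put

$$h_j(x)=E[f_j(x,V)|\mathcal G]-Ef_j(x,V).$$

We have $\sum_{j\le J}f_j(\pi_jx,y)=f(\pi_Jx,y)$, and $\pi_jU$ is $\mathcal G$-measurable with countably many values. Hence (1) and dominated convergence give

$$E[f(U,V)|\mathcal G]-\bar f(U)=\sum_{j\ge0}h_j(\pi_jU)\quad\text{in }L^1 .$$

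By (1) and the definition of $\varpi$,

$$\|h_j(x)\|_p\le\varpi\,\|f_j(x,V)\|_q\le C\varpi\,2^{-j\kappa}w(x)^\iota .$$

Let $M_j=\sup_{x\in\Lambda_j}|h_j(x)|/w(x)^{\iota+1}$. Bounding the supremum by a sum and using $p>d$, we get

$$EM_j^p\le (C\varpi2^{-j\kappa})^p\sum_{x\in\Lambda_j}w(x)^{-p}\le C\varpi^p\,2^{-j(\kappa p-d)}.$$

Since $1/p+(\iota+1)/m\le1/b$, Hölder's inequality gives

$$\|h_j(\pi_jU)\|_b\le\|M_j\|_p\,\|w(\pi_jU)\|_m^{\iota+1}\le C\varpi\,2^{-j(\kappa-d/p)} .$$

Sum over $j$. ∎

Fix $n_0$ such that, for all $i$ and all $n\ge n_0$,

$$q_i(n+1)>q_i(n),\qquad q_i(n)-q_{i-1}(n)\ge n. \tag{4}$$

This is clear for $i\le k$. For $i>k$ and large $n$, (2) gives $q_i(n)-q_{i-1}(n)\ge q_i(n)-q_i(\lceil n/2\rceil)$, which is a sum of $\lfloor n/2\rfloor$ increments, each at least $3$.

**Lemma 2.** *There are a summable sequence $\varepsilon(r)$ and random variables $Z_{i,n}$, equal to zero for $n<n_0$, such that $\sum_n\|Y_{i,n}-Z_{i,n}\|_b<\infty$ and*

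$$\|E_{q_i(n)-r}Z_{i,n}\|_b+\|Z_{i,n}-E_{q_i(n)+r}Z_{i,n}\|_b\le\varepsilon(r)\qquad\text{for all }r\ge0. \tag{5}$$

*In particular, $\|Z_{i,n}\|_b\le\varepsilon(0)$.*

*Proof.* Let $n\ge n_0$, and write $Y=Y_{i,n}$, $\tau=q_i(n)$ and $\rho=\lfloor r/2\rfloor$. Put

$$U=\bigl(X^\rho(q_j(n))\bigr)_{j<i},\qquad V=X^\rho(\tau).$$

By Jensen's inequality, $U$ and $V$ are bounded in $L^{\max(m,q\iota)}$, uniformly in $n$ and $r$.

The second bound in (1) also holds with $\delta$ in place of $\kappa$; when $|x-y|>1$, use the first bound. Recall that $Ef(x,X(\tau))=0$ and $\iota/m+\delta/q\le1/b$. Hölder's inequality therefore gives

$$\|Y-f(U,V)\|_b\le C\beta(\rho)^\delta,\qquad |\bar f(x)|=\bigl|E[f(x,V)-f(x,X(\tau))]\bigr|\le Cw(x)^\iota\beta(\rho)^\delta. \tag{6}$$

Since $f(U,V)$ is $\mathcal F_{-\infty,\tau+r}$-measurable,

$$\|Y-E_{\tau+r}Y\|_b\le C\beta(\rho)^\delta\qquad(r\ge0). \tag{7}$$

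If $r\le n/2$, then by (4) we have $\tau-r\ge0$ and $U$ is $\mathcal F_{-\infty,\tau-r}$-measurable. Also, $V$ is $\mathcal F_{\tau-r+\rho,\infty}$-measurable. Lemma 1 and (6) give

$$\|E_{\tau-r}Y\|_b\le C\bigl(\varpi(\rho)+\beta(\rho)^\delta\bigr)\qquad(0\le r\le n/2). \tag{8}$$

Define $Z=Z_{i,n}=Y-E_{\tau-\lfloor n/2\rfloor}Y$. By (8) with $r=\lfloor n/2\rfloor$, the norms $\|Y_{i,n}-Z_{i,n}\|_b$ are summable in $n$.

For $r\ge\lfloor n/2\rfloor$ we have $E_{\tau-r}Z=0$. For smaller $r$ we have $\|E_{\tau-r}Z\|_b\le2\|E_{\tau-r}Y\|_b$. Finally, $Z-E_{\tau+r}Z=Y-E_{\tau+r}Y$. So (7) and (8) give (5) with

$$\varepsilon(r)=C\bigl(\varpi(\lfloor r/2\rfloor)+\beta(\lfloor r/2\rfloor)^\delta\bigr).\qquad ∎$$

## 3. A law of large numbers

**Lemma 3.** *Let $t_1,\dots,t_L$ be strictly increasing integer sequences with $t_{c+1}(n)-t_c(n)\to\infty$. For each $c$, let the sequence $W_c(n)$ be either $X(t_c(n))$ or $(X(t_c(n)),X(t_c(n)-u_c))$ with $u_c$ fixed, all times being nonnegative. Let $\nu_c$ be the law of $W_c(n)$. If $H$ is continuous and $|H|\le Cw^{2\iota}$, then*

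$$\frac1N\sum_{n\le N}H\bigl(W_1(n),\dots,W_L(n)\bigr)\longrightarrow\int H\,d(\nu_1\otimes\dots\otimes\nu_L)\quad\text{in }L^1 .$$

*Proof.* Let $\gamma>0$. Since $m>2\iota$, a cutoff and the Stone–Weierstrass theorem give a function $H'$ with $|H-H'|\le\gamma w^m$ that is a finite sum of products $g_1\otimes\dots\otimes g_L$ of bounded Lipschitz functions. Replacing $H$ by $H'$ changes both sides by at most $C\gamma$ in $L^1$. So we may assume that $H$ is one such product.

Put

$$A_n=\prod_{c<L}g_c(W_c(n)),\qquad B_n=g_L(W_L(n))-\int g_L\,d\nu_L .$$

The $n$th summand is $A_nB_n+A_n\int g_L\,d\nu_L$. By induction on $L$, it suffices to show that $N^{-1}\sum_{n\le N}A_nB_n\to0$ in $L^2$.

Fix $r$, let $l<n$, and let $t$ be the largest time occurring in $A_lB_lA_n$. We have $t_L(n)-t_L(l)\ge n-l$ and $t_L(n)-t_c(n)\to\infty$ for $c<L$. So once $n-l$ is large enough, every time occurring in $B_n$ is at least $t+3r$.

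Replace every $X$ by $X^r$ in the two bounded factors $A_lB_lA_n$ and $B_n$. Each changes by at most $C\beta(r)$ in $L^1$, and they become measurable with respect to $\mathcal F_{-\infty,t+r}$ and $\mathcal F_{t+2r,\infty}$ respectively. As $EB_n=0$,

$$|E\,A_lB_lA_nB_n|=|\operatorname{Cov}(A_lB_lA_n,B_n)|\le C\bigl(\beta(r)+\varpi(r)\bigr).$$

Hence $\limsup_N E\bigl(N^{-1}\sum_{n\le N}A_nB_n\bigr)^2\le C(\beta(r)+\varpi(r))$. Let $r\to\infty$. ∎

## 4. Proof of the theorem

Define $\zeta_{i,N}$ in the same way as $\xi_{i,N}$, with $Z$ in place of $Y$. By Lemma 2,

$$\bigl\|\sup_t|\xi_{i,N}(t)-\zeta_{i,N}(t)|\bigr\|_b\le CN^{-1/2}.$$

It therefore suffices to study $\zeta_N=(\zeta_{i,N})_{i\le\ell}$.

### Step 1. Tightness

By (5), $Z_{i,n}=\sum_{r\in\mathbb Z}d_{n,r}$ in $L^b$, where

$$d_{n,r}=(E_{q_i(n)+r}-E_{q_i(n)+r-1})Z_{i,n},\qquad \|d_{n,r}\|_b\le\varepsilon(|r|)+\varepsilon(|r-1|).$$

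For fixed $r$, the variables $d_{n,r}$, $n\ge n_0$, are martingale differences, because $q_i$ is strictly increasing. Apply Burkholder's inequality and sum over $r$. For every finite set $I$ this gives

$$\Bigl\|\sum_{n\in I}Z_{i,n}\Bigr\|_b\le C|I|^{1/2}. \tag{9}$$

The polygonal interpolation of $\zeta_{i,N}$ therefore satisfies Kolmogorov's criterion. On $[0,T]$ it differs from $\zeta_{i,N}$ by at most $N^{-1/2}\max_{n\le NT+1}|Z_{i,n}|$, whose $L^b$ norm is $O(N^{1/b-1/2})\to0$. Thus $(\zeta_N)$ is tight, and every limit point has continuous paths.

### Step 2. Conditional moments of increments

Split the indices into the *groups* $\{1,\dots,k\},\{k+1\},\dots,\{\ell\}$. Give the group $\{1,\dots,k\}$ the clock $\theta_N(t)=\lfloor Nt\rfloor$, and give the group $\{i\}$, $i>k$, the clock $\theta_N(t)=q_i(\lfloor Nt\rfloor)$.

Fix a group $G$ and times $0<s<t\le T$. Take $N$ large and put $\sigma=\theta_N(s)$. For $i\in G$,

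$$\Delta_i:=\zeta_{i,N}(t)-\zeta_{i,N}(s)=\frac1{\sqrt N}\sum_{n\in I_i}Z_{i,n},\qquad I_i=\{n\ge n_0:\ \sigma<q_i(n)\le\theta_N(t)\}.$$

We claim that for $i,j\in G$,

$$E_\sigma\Delta_i\to0\quad\text{and}\quad E_\sigma[\Delta_i\Delta_j]\to(t-s)D_{ij}\qquad\text{in }L^1. \tag{10}$$

The first limit is immediate from (5), which gives $\|E_\sigma\Delta_i\|_b\le N^{-1/2}\sum_r\varepsilon(r)$.

For the second, write $\Delta_i\Delta_j=\sum_{v\in\mathbb Z}S_N(v)$, where

$$S_N(v)=\frac1N\sum_{\substack{n\in I_i,\ l\in I_j\\ q_i(n)-q_j(l)=v}}Z_{i,n}Z_{j,l}.$$

In this sum $n$ and $l$ determine each other, so there are at most $NT$ terms.

*A bound summable in $v$.* For a term with $v\ge0$, put $\tau=q_j(l)+\lfloor v/2\rfloor\ge\sigma$. Then

$$E_\tau[Z_{i,n}Z_{j,l}]=E_\tau\bigl[Z_{i,n}(Z_{j,l}-E_\tau Z_{j,l})\bigr]+(E_\tau Z_{i,n})(E_\tau Z_{j,l}).$$

Apply $E_\sigma$, the Cauchy–Schwarz inequality and (5). Treating $v<0$ symmetrically, we obtain

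$$\|E_\sigma S_N(v)\|_1\le C\bigl(\varepsilon(\lfloor|v|/2\rfloor)+\varepsilon(\lceil|v|/2\rceil)\bigr). \tag{11}$$

*The limit for fixed $v$.* By Lemma 2, we may replace $Z$ by $Y$ in $S_N(v)$ at a cost of $O(1/N)$ in $L^1$.

Suppose first that $i=j>k$. If $v\ne0$, the sum is empty for large $N$, by (2) and because $s>0$. If $v=0$, Lemma 3 with $t_c=q_c$ and $H=F_i^2$ gives $S_N(0)\to(t-s)D_{ii}$ in $L^1$.

Now let $i,j\le k$. The equation $in-jl=v$ is solvable only if $v=gu$ with $u\in\mathbb Z$. Its solutions are then

$$(n,l)=(n_*+j'h,\ l_*+i'h),\qquad h\in\mathbb Z,$$

where $(n_*,l_*)$ is a fixed positive solution. In $S_N(v)$, the parameter $h$ runs over an interval with endpoints $Nsg/(ij)+O(1)$ and $Ntg/(ij)+O(1)$.

The product $Y_{i,n}Y_{j,l}$ involves the times $\alpha n$, $1\le\alpha\le i$, and $\alpha'l$, $1\le\alpha'\le j$. These are affine functions of $h$ with slopes $\alpha j'$ and $\alpha'i'$. Since $i'$ and $j'$ are coprime, two of these slopes agree exactly when $(\alpha,\alpha')=(ci',cj')$ with $1\le c\le g$. In that case the two times differ by the constant $cu$.

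Order the resulting pairs and single times by slope. Lemma 3, in the variable $h$ and with $H=F_i\otimes F_j$, gives

$$S_N(gu)\to(t-s)\frac g{ij}\,a_{ij}(u)\quad\text{in }L^1 .$$

In both cases the limits are constants, so $E_\sigma S_N(v)$ has the same limits. By (11), they are absolutely summable in $v$, and dominated convergence for series proves (10).

### Step 3. Identification of the limit

Let $\eta$ be the limit in distribution of a subsequence of $(\zeta_N)$. For a group $G$, let $\mathcal A_s$ be the σ-algebra generated by

$$\eta_j(u)\quad(j\in G,\ u\le s)\qquad\text{and}\qquad \eta_j(u)\quad(j<\min G,\ u\le T).$$

Thus $\mathcal A_0$ already contains the entire paths of the earlier groups.

Fix $0<s<t\le T$, and let $\Phi$ be a bounded Lipschitz function of finitely many of the generators of $\mathcal A_s$. For large $N$, the corresponding variables $\zeta_{j,N}(u)$ contain only summands with $q_j(n)\le\sigma$. For $j\in G$, this follows from the definition of the clock. For $G=\{i\}$ and $j<i$, it follows from (2), which gives $q_j(\lfloor NT\rfloor)\le q_i(\lfloor Ns\rfloor)$. So by (5),

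$$\|\zeta_{j,N}(u)-E_\sigma\zeta_{j,N}(u)\|_b\le N^{-1/2}\sum_r\varepsilon(r)\to0. \tag{12}$$

Let $\Phi_N$ be the same Lipschitz function evaluated at the variables $E_\sigma\zeta_{j,N}(u)$. For $i,j\in G$, let $R_N$ be either $\Delta_i$ or $\Delta_i\Delta_j-(t-s)D_{ij}$, and let $R$ be the same expression formed from $\eta$.

By (12), $\Phi_NR_N\to\Phi R$ in distribution along the subsequence. By (9), these products are bounded in $L^{b/2}$, and hence are uniformly integrable. Since $\Phi_N$ is bounded and $\mathcal F_{-\infty,\sigma}$-measurable, (10) gives

$$E[\Phi R]=\lim E[\Phi_NR_N]=\lim E[\Phi_N\,E_\sigma R_N]=0 .$$

Hence $E[R|\mathcal A_s]=0$. This extends to $s=0$ on letting $s\downarrow0$, since $\|\eta(s)\|_b\le C\sqrt s$ by (9) and Fatou's lemma.

By Lévy's characterization, $(\eta_i)_{i\in G}$ is a Brownian motion with covariance matrix $(D_{ij})_{i,j\in G}$. It is independent of $\mathcal A_0$, that is, of all the earlier groups taken together. This holds for every $G$, so $\eta$ has the law stated in the theorem.

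All limit points thus have the same law, and the whole sequence converges. The covariances converge too, because (9) bounds each $\xi_{i,N}(t)$ in $L^b$ with $b>2$.

### Step 4. The process $\xi$

Apply the result on $[0,\ell T]$. The linear map in (3) is continuous at continuous paths, so $\xi_N$ converges in distribution to $\xi$. As a linear image of $\eta$, the process $\xi$ is Gaussian.

For the last assertion, let $k\ge2$, let the $X(n)$ be independent symmetric signs, and take $\mathcal F_{s,t}=\sigma(X(n):s\le n\le t)$ and $F=x_1+x_2$. Both (H) and the assumption of [KV] hold with $\iota=\kappa=1$, $\delta=1/2$ and $p=q=m$ large.

Here $F_1=x_1$, $F_2=x_2$, and the other $F_i$ vanish. We have $a_{21}(0)=1$ and $a_{21}(u)=0$ for $u\ne0$, so $D_{21}=1/2$. Since $\xi(t)=\eta_1(t)+\eta_2(2t)$,

$$E\bigl[\xi(1)(\xi(2)-\xi(1))\bigr]=E\bigl[\eta_2(2)(\eta_1(2)-\eta_1(1))\bigr]=\tfrac12\ne0 .$$

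So the increments of $\xi$ are dependent. This completes the proof. ∎

## References

[B] P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.

[G] M. I. Gordin, The central limit theorem for stationary processes, *Soviet Math. Dokl.* 10 (1969), 1174–1176.

[H1] Y. Hafouta, Stein's method for nonconventional sums, arXiv:1704.01094.

[H2] Y. Hafouta, A functional CLT for nonconventional polynomial arrays, arXiv:1907.03303.

[HH] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[HK1] Y. Hafouta and Y. Kifer, Nonconventional polynomial CLT, arXiv:1504.00655.

[HK2] Y. Hafouta and Y. Kifer, *Nonconventional Limit Theorems and Random Dynamics*, World Scientific, 2018.

[K1] Y. Kifer, Nonconventional limit theorems, *Probab. Theory Related Fields* 148 (2010), 71–106.

[K2] Y. Kifer, A nonconventional strong law of large numbers and fractal dimensions of some multiple recurrence sets, *Stoch. Dyn.* 12 (2012).

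[KS] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.

[KV] Y. Kifer and S. R. S. Varadhan, Nonconventional limit theorems in discrete and continuous time via martingales, *Ann. Probab.* 42 (2014), 649–688; arXiv:1012.2223. Statement numbers refer to the published version.

[M] D. L. McLeish, Invariance principles for dependent variables, *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 32 (1975), 165–178.
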